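\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[CM-free algebras and semi-Gorenstein-projective modules]{CM-free algebras, connections and semi-Gorenstein-projective modules}
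\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a $41$-dimensional algebra with four simple modules that is neither left nor right weakly Gorenstein, although all its finitely generated Gorenstein-projective modules are projective. This gives a negative answer to the questions of Ringel and Zhang whether CM-finite algebras, or at least CM-free algebras, are left weakly Gorenstein. We then construct a local algebra with the same two properties. Both constructions work over every field that is not algebraic over a finite field. They use the shifting parameter of the Liu-Schulz modules, together with a connection that prevents this parameter from being moved into general position.
\end{abstract}

\maketitle

\section{Introduction}
All algebras in this article are finite dimensional over a field $K$ and all modules are finitely generated. A module $M$ over an algebra $A$ is semi-Gorenstein-projective if $\Ext_A^i(M,A)=0$ for all $i>0$, and it is Gorenstein-projective if both $M$ and its transpose $\Tr(M)$ have this property. The second notion goes back to Auslander and Bridger \cite{AB}. The algebra is called left weakly Gorenstein if the two classes of modules coincide, and right weakly Gorenstein if they coincide over the opposite algebra. Jorgensen and \c{S}ega \cite{JS} found the first algebra where the classes differ, and further examples are due to Marczinzik \cite{Mar} and to Ringel and Zhang \cite{RZ}.

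Several finiteness conditions force the two classes to coincide. By results of Yoshino \cite{Yos} in the commutative case and of Beligiannis \cite{Bel} for Artin algebras, it is enough that there are only finitely many indecomposable semi-Gorenstein-projective modules. Ringel and Zhang showed in \cite[Theorem 1.3]{RZ} that one only has to count the torsionless ones, and by \cite{Mar} one only has to count those that are $n$-th syzygies for a fixed $n$. Gorenstein-projective modules are $n$-th syzygies for every $n$, so the natural next step is to count only these. Recall that $A$ is CM-finite if it has only finitely many indecomposable Gorenstein-projective modules up to isomorphism, and CM-free if all of them are projective.

\begin{question}[Ringel and Zhang, {\cite[Section 9]{RZ}}]
Is every CM-finite algebra left weakly Gorenstein? Is this true at least for CM-free algebras?
\end{question}

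Both questions were recently restated in \cite{Li}. The closest result known to us is due to Kimura, Mifune, Otake and Takahashi \cite{KMOT}. They answered three problems from \cite{Che} by constructing a CM-free algebra with a non-projective infinitely generated Gorenstein-projective module, but their algebra is weakly Gorenstein. Our first main result, proved in section 4, answers both questions of Ringel and Zhang in the negative.

\begin{introtheorem}
Let $K$ be a field that is not algebraic over a finite field. There is a connected $K$-algebra of dimension $41$, with four simple modules and Loewy length four, that is CM-free and neither left nor right weakly Gorenstein.
\end{introtheorem}

The algebra is given explicitly, and in characteristic zero the dimension can be lowered to $37$. The example of Jorgensen and \c{S}ega and the main example of \cite{RZ} are local, and in section 5 we show that the answer remains negative for local algebras.

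\begin{introtheorem}
Let $K$ be a field that is not algebraic over a finite field. There is a local $K$-algebra that is CM-free and neither left nor right weakly Gorenstein.
\end{introtheorem}

Our starting point is the method of \cite[Section 5]{Mar}. The algebra of Liu and Schulz \cite{LS} has a family of modules $M_c$ with $\Omega(M_c)\cong M_{rc}$. If $r$ has infinite order, a suitable test module has non-zero extensions with the syzygies of $M_c$ in only finitely many degrees. Marczinzik builds the test module into the projective modules of a larger algebra, where the last non-zero extension produces a semi-Gorenstein-projective module that is not Gorenstein-projective, or the dual of such a module. We do the same, with a one-point extension or a trivial extension in place of his endomorphism algebra.

The difficulty is that a general member of the family $M_c$ is not seen by the test module at all, and so it stays Gorenstein-projective. Proposition \ref{bounded} shows that over $\mathbb{C}$ no construction with bounded Betti numbers can avoid this. We therefore use a resolution of linear growth, modelled on the polynomial ring $K[x,y]$. Each layer $y^jK[x]$ behaves like one half of a Liu-Schulz orbit, and differentiation with respect to $y$ ties the layers together. One test module forces every minimal totally acyclic complex to have constant Betti numbers, while the two partial derivatives make constant Betti numbers impossible.

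We borrow three further ideas. The passage between linear complexes over an exterior algebra and graded $K[x,y]$-modules is that of \cite{BGG}. The proof of Proposition \ref{vanishing} adapts the classical argument that in characteristic zero a coherent torsion sheaf with a connection is zero. In section 5 we replace a complex of bimodules by a single bimodule that is projective on both sides. This is a standard device which, as far as we know, is also used in the recent counterexample \cite{OAI} to the Auslander-Reiten conjecture.

\section{Preliminaries}
\subsection{General preliminaries}
Modules are right modules unless we say otherwise, and paths are composed from left to right. Tensor products without a subscript are taken over $K$. For Gorenstein homological algebra we refer to \cite{Che}.

A complex $C$ of projective $A$-modules has finitely generated terms and differentials $d\colon C_n\to C_{n-1}$ for $n\in\ZZ$. We put $C^*:=\Hom_A(C,A)$, with $C_n^*$ in cohomological degree $n$. The complex is \emph{minimal} if $d(C_n)\subseteq\rad C_{n-1}$ for all $n$, and \emph{totally acyclic} if $C$ and $C^*$ are acyclic. The Gorenstein-projective modules are the cokernels of differentials of totally acyclic complexes. In particular, an algebra is CM-free if and only if its opposite algebra is.

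\begin{lemma}\label{criteria}
Let $A$ be an algebra.
\begin{enumerate}
\item $A$ is CM-free if and only if every minimal totally acyclic complex is zero.
\item Assume that there are a minimal complex $C$ of projective modules and $m\geq0$ such that $C_n\neq0$, $H_n(C)=0$ and $H^n(C^*)=0$ for $|n|>m$. Then $A$ and $A^{op}$ both have a non-projective semi-Gorenstein-projective module.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}
\item Every complex of projective modules is the direct sum of a minimal complex and a contractible one. An acyclic complex of projective modules is contractible exactly when all cokernels of its differentials are projective, and a minimal contractible complex is zero.
\item The complex $C_{\geq m}$ is an infinite minimal projective resolution of the module $M=\coker(C_{m+1}\to C_m)$, and $\Ext_A^i(M,A)=H^{m+i}(C^*)=0$ for $i>0$. For $A^{op}$, apply the same argument to $C^*$.\qedhere
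\end{enumerate}
\end{proof}

\subsection{The exterior algebra and some bimodules}\label{exterior}
From now on $K$ is not algebraic over a finite field. We fix $r\in K$ as follows. In characteristic zero let $r=1$, and otherwise let $r$ be transcendental over the prime field. Define $[i]\in K$ for $i\in\ZZ$ by
\[
[0]=0,\qquad [i+1]=1+r[i].
\]
Then $1+(r-1)[i]=r^i$, and $[i]\neq0$ for $i\neq0$.

Let $\cO:=K[x,y]$ with its usual grading and let
\[
E:=K\langle a,b\rangle/(a^2,\ b^2,\ ab+ba).
\]
This is a local selfinjective algebra with basis $1,a,b,ab$. For non-zero $\lambda,\mu\in K$, let $E(\lambda,\mu)$ be the $E$-bimodule that is free as a left module on one generator $w$, with $wa=\lambda aw$ and $wb=\mu bw$. It is also free of rank one as a right module. Put
\[
B:=Ep\oplus Eq:=E(-r,-1)\oplus E(-1,-r),\qquad z:=ap+bq\in B.
\]
Thus
\begin{equation}\label{pq}
pa=-r\,ap,\qquad pb=-bp,\qquad qa=-aq,\qquad qb=-r\,bq.
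\end{equation}
We have $az=abq=za$ and $bz=-abp=zb$. Hence $1\mapsto z$ defines a homomorphism of bimodules $E\to B$.

\section{Bounded resolutions and graded connections}
\subsection{Bounded resolutions}
The following observation is not needed for the main results. It explains why the modules in our examples have growing resolutions.

\begin{proposition}\label{bounded}
Let $K$ be uncountable and algebraically closed. Assume that $A$ has a non-projective semi-Gorenstein-projective module $M$ whose minimal projective resolution has terms of bounded dimension. Then $A$ is not CM-free.
\end{proposition}
\begin{proof}
A module of finite projective dimension $n>0$ has $\Ext^n_A(-,A)\neq0$, so all terms of the resolution of $M$ are non-zero. They lie in finitely many isomorphism classes. By a diagonal argument there is a sequence $(C_n)_{n\in\ZZ}$ of non-zero projective modules such that each finite segment of it occurs in positive degrees of this resolution.

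We look for maps $d_n\colon C_n\to C_{n-1}$ that form a minimal totally acyclic complex. This amounts to countably many constructible conditions, each involving finitely many $d_n$. Any finite set of these conditions is satisfied by a segment of the resolution of $M$. An uncountable algebraically closed field is $\aleph_1$-saturated, so all conditions can be satisfied at once. Now use Lemma \ref{criteria} (1).
\end{proof}

\subsection{Graded connections}
\begin{definition}
A \emph{graded connection} is a graded vector space $V=\bigoplus_{n\in\ZZ}V_n$ with finite dimensional components, together with linear maps $X,Y$ of degree $1$ and $P,Q$ of degree $-1$ such that
\begin{equation}\label{weyl}
\begin{gathered}
XY=YX,\qquad PY=YP,\qquad QX=XQ,\\
PX-rXP=1,\qquad QY-rYQ=1.
\end{gathered}
\end{equation}
We view $V$ as an $\cO$-module through $X$ and $Y$. A \emph{dilation} of $V$ is a bijective linear map $\sigma$ of degree zero with $\sigma X=rX\sigma$ and $\sigma Y=Y\sigma$. The \emph{test maps} of $V$ are
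\[
\Theta_n\colon V_n\oplus V_n\to V_{n+1}\oplus V_{n-1},\qquad (u,v)\mapsto(Xu+Yv,\ Pv-rQu).
\]
\end{definition}

\begin{remark}
To see the relation with the Liu-Schulz modules, drop the last equation in \eqref{weyl}. Take $V_n=K$, $X=1$ and $Y=Q=0$, and let $P$ act on $V_n$ by a scalar $c_n$. The remaining equations say that $c_{n+1}=1+rc_n$. For $r\neq1$ this is the shift $c\mapsto rc$ in the coordinate $1+(r-1)c_n$. The map $\Theta_n$ fails to be bijective only when $c_n=0$. This happens for at most one $n$, and for a general orbit it never happens. The last equation in \eqref{weyl} removes these general orbits.
\end{remark}

\begin{proposition}\label{vanishing}
Let $V$ be a graded connection that has a dilation. If $\Theta_n$ is bijective for all $n\in\ZZ$, then $V=0$.
\end{proposition}
\begin{proof}
The numbers $d_n=\dim V_n$ satisfy $2d_n=d_{n+1}+d_{n-1}$. So $d_n$ is an affine function of $n$. It is non-negative on all of $\ZZ$ and hence equal to a constant $d$.

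Let $I\subseteq\cO$ be the homogeneous ideal of all polynomials that annihilate $V_n$ for all large $n$. Since $\Theta_n$ is surjective, $V_{n+1}=XV_n+YV_n$, so $V_0$ generates the $\cO$-module $V_{\geq0}$. For $m\geq d^2$ the map $\cO_m\to\Hom_K(V_0,V_m)$ has a non-zero kernel. Therefore $I\neq0$. Choose a non-zero homogeneous $f\in I$ of least degree $m$.

Put $f':=f(rx,y)$. For a dilation $\sigma$ we have $\sigma f=f'\sigma$, and so $f'\in I$. Induction gives $PX^i=r^iX^iP+[i]X^{i-1}$ for $i\geq1$. Hence
\[
Pf-f'P=\partial(f),\qquad\text{where }\ \partial(x^iy^j):=[i]\,x^{i-1}y^j.
\]
It follows that $\partial(f)\in I$, and $\partial(f)=0$ by the choice of $f$. As $[i]\neq0$ for $i>0$, the polynomial $f$ is a scalar multiple of $y^m$. If $m\geq1$, the identity
\[
QY^m-r^mY^mQ=[m]Y^{m-1}
\]
gives $y^{m-1}\in I$, a contradiction. Thus $m=0$. This means that $V_n=0$ for large $n$, and so $d=0$.
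\end{proof}

A single exceptional degree is enough for the conclusion to fail.

\begin{example}\label{standard}
Let $W=W^+\oplus W^-$, where $W^+=\cO$ and $W^-$ has as a basis the monomials $x^iy^j$ with $i,j<0$. The monomial $x^iy^j$ has degree $i+j$. Put
\begin{align*}
X(x^iy^j)&=x^{i+1}y^j, & P(x^iy^j)&=[i]\,x^{i-1}y^j,\\
Y(x^iy^j)&=x^iy^{j+1}, & Q(x^iy^j)&=[j]\,x^iy^{j-1},
\end{align*}
where monomials not belonging to $W$ are read as zero. The equations \eqref{weyl} follow from $[i+1]-r[i]=1$ and $[0]=0$. The map $1+(r-1)XP$ multiplies $x^iy^j$ by $r^i$ and is therefore a dilation. As an $\cO$-module, $W^-$ is the graded dual of $\cO$, with socle $x^{-1}y^{-1}$ in degree $-2$.
\end{example}

\begin{lemma}\label{onedegree}
Let $n\neq-1$.
\begin{enumerate}
\item The Koszul complex $0\to W_{n-1}\to W_n\oplus W_n\to W_{n+1}\to0$, with maps $w\mapsto(-Yw,Xw)$ and $(u,v)\mapsto Xu+Yv$, is exact.
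\item The test map $\Theta_n$ of $W$ is bijective.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}
\item The only Koszul homology of $\cO$ is $\cO_0$ in the last term. Dually, the only Koszul homology of $W^-$ is $W_{-2}$ in the first term. Both belong to $n=-1$.
\item By (1), it suffices to show that $PX+rQY$ is bijective on $W_{n-1}$. This map multiplies $x^{k-1}y^{l-1}$ by $[k]+r[l]$. Here either $k,l\geq1$, or $k,l\leq0$ and $(k,l)\neq(0,0)$. In characteristic zero the scalar is $k+l\neq0$. In positive characteristic its product with $r-1$ is the Laurent polynomial
\[
r^k-1+r^{l+1}-r.
\]
If $k,l\geq1$, its constant term is $-1$. If $k\leq0$ and $l<0$, the coefficient of $r$ is $-1$. If $k<0$ and $l=0$, it equals $r^k-1$. As $r$ is transcendental, it is non-zero in each case.\qedhere
\end{enumerate}
\end{proof}

\section{A CM-free algebra with four simple modules}
Let $Es$ and $Et$ be two copies of $E(-1,-1)$, with generators $s$ and $t$. The generator $s\otimes t$ of $Es\otimes_EEt$ commutes with $a$ and $b$. So by section \ref{exterior} there is a bimodule homomorphism $Es\otimes_EEt\to B$ with $s\otimes t\mapsto-z$. We use it to define the triangular matrix algebra
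\[
A:=\begin{pmatrix}E&Es&B\\0&E&Et\\0&0&E\end{pmatrix},
\]
with diagonal idempotents $e_1,e_2,e_3$. It has dimension $28$ and Loewy length four, and every $e_iAe_j$ is free over $E$ on either side.

The quiver of $A$ has two loops $a,b$ at each of the vertices $1,2,3$, and arrows
\[
s\colon1\to2,\qquad t\colon2\to3,\qquad p,q\colon1\to3.
\]
The relations are those of $E$ at each vertex, the relations \eqref{pq}, and
\[
sa=-as,\quad sb=-bs,\quad ta=-at,\quad tb=-bt,\quad st=-ap-bq.
\]
Thus $A$ is graded by path length. A basis of its degree two part consists of the three paths $ab$ and the paths $as,bs,at,bt,ap,bp,aq,bq$.

Let $C$ be a minimal complex of projective $A$-modules, and write
\[
C_n^*=\bigoplus_{i=1}^3V^i_n\otimes Ae_i
\]
with finite dimensional vector spaces $V^i_n$. Up to terms involving paths of length at least two, the differential of $C^*$ is
\begin{equation}\label{linear}
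v\otimes c\mapsto\sum_\alpha\alpha^\sharp(v)\otimes c\alpha.
\end{equation}
Here $\alpha\colon i\to j$ runs through the arrows and $\alpha^\sharp\colon V^i_n\to V^j_{n+1}$ is linear. We write $X,Y,S,T,P,Q$ for the maps belonging to $a,b,s,t,p,q$. The degree two part of the square of the differential is $\sum\beta^\sharp\alpha^\sharp\otimes\alpha\beta$. Comparing coefficients in the basis above, we see that it vanishes if and only if
\begin{equation}\label{relations}
\begin{gathered}
SX=XS,\qquad SY=YS,\qquad TX=XT,\qquad TY=YT,\\
XY=YX,\qquad PY=YP,\qquad QX=XQ,\\
PX-rXP=TS,\qquad QY-rYQ=TS.
\end{gathered}
\end{equation}
For example, the coefficient of $ap$ is $PX-rXP-TS$. Conversely, for any spaces and maps satisfying \eqref{relations}, formula \eqref{linear} defines a minimal complex $C^*$ of projective left modules, and thus a minimal complex $C$.

We now define four test modules of Loewy length two. The table lists a basis of each module, the vertices at which the basis vectors lie, and the action of the arrows. All products that are not listed are zero.
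\[
\begin{array}{c|l|l|l}
&\text{basis}&\text{vertices}&\text{action}\\\hline
N_1&m_1,m_2&1,2&m_1s=m_2\\
N_2&m_1,m_2&2,3&m_1t=m_2\\
N_3&m_1,\dots,m_4&1,2,2,3&m_1s=m_3,\ m_2a=(1-r)m_3,\ m_1p=m_2t=m_4\\
N_4&m_1,\dots,m_4&1,1,1,3&m_1a=m_2b=m_3,\ m_1q=-rm_4,\ m_2p=m_4
\end{array}
\]
These are $A$-modules because all paths of length two act as zero.

\begin{lemma}\label{tests}
Let $C$ be a minimal complex of projective $A$-modules. Then
\[
H^n\Hom_A(C,N_k)\cong\ker\varphi^k_n\oplus\coker\varphi^k_{n-1}
\]
for the maps
\begin{align*}
\varphi^1_n&=S\colon V^1_n\to V^2_{n+1},\\
\varphi^2_n&=T\colon V^2_n\to V^3_{n+1},\\
\varphi^3_n&=\begin{pmatrix}S&(1-r)X\\P&T\end{pmatrix}\colon V^1_n\oplus V^2_n\to V^2_{n+1}\oplus V^3_{n+1},\\
\varphi^4_n&=\begin{pmatrix}X&Y\\-rQ&P\end{pmatrix}\colon V^1_n\oplus V^1_n\to V^1_{n+1}\oplus V^3_{n+1}.
\end{align*}
\end{lemma}
\begin{proof}
The complex $\Hom_A(C,N_k)=N_k\otimes_AC^*$ has terms $\bigoplus_iV^i_n\otimes N_ke_i$. Paths of length at least two annihilate $N_k$, so the differential is given exactly by \eqref{linear}. It is zero on the summands belonging to the radical of $N_k$. It maps the remaining summands in degree $n$ to the radical summands in degree $n+1$ by $\varphi^k_n$.
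\end{proof}

Put $N:=N_1\oplus N_2\oplus N_3\oplus N_4$ and let
\[
\Lambda:=\begin{pmatrix}K&N\\0&A\end{pmatrix}
\]
be the one-point extension, with new idempotent $e_0$. This algebra is connected, has four simple modules and Loewy length four, and its dimension is $1+12+28=41$. We have $e_i\Lambda=e_iA$ for $i=1,2,3$. So a complex $C$ of projective $A$-modules is also a complex of projective $\Lambda$-modules, and
\begin{equation}\label{dual}
\Hom_\Lambda(C,\Lambda)\cong\Hom_A(C,A)\oplus\Hom_A(C,N)
\end{equation}
as complexes of vector spaces.

\begin{theorem}\label{main}
The algebra $\Lambda$ has the following properties.
\begin{enumerate}
\item $\Lambda$ is CM-free.
\item $\Lambda$ and $\Lambda^{op}$ have non-projective semi-Gorenstein-projective modules.
\end{enumerate}
In particular, $\Lambda$ is neither left nor right weakly Gorenstein.
\end{theorem}
\begin{proof}
(1) Let $C$ be a minimal totally acyclic complex over $\Lambda$. Since $(\rad\Lambda)e_0=0$, the acyclic complex $Ce_0$ has zero differential. Hence $Ce_0=0$, and $C$ consists of projective $A$-modules. By \eqref{dual} and Lemma \ref{tests}, all maps $\varphi^k_n$ are bijective.

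In particular $S$ and $T$ are bijective, and by \eqref{relations} they commute with $X$ and $Y$. Put $V:=V^1$, and use $S$ and $TS$ to identify $V^2_n$ with $V_{n-1}$ and $V^3_n$ with $V_{n-2}$. Then $S$ and $T$ become identity maps, $P$ and $Q$ become maps $V_n\to V_{n-1}$, and \eqref{relations} becomes \eqref{weyl}. Thus $V$ is a graded connection, and $\varphi^4_n$ is its test map $\Theta_n$.

The bijectivity of $\varphi^3_n$ says that $\sigma:=1+(r-1)XP$ is bijective on $V_n$. Moreover $\sigma Y=Y\sigma$ and
\[
\sigma X=X+(r-1)X(1+rXP)=rX\sigma.
\]
So $\sigma$ is a dilation, and Proposition \ref{vanishing} gives $V=0$. Therefore $C=0$, and $\Lambda$ is CM-free by Lemma \ref{criteria} (1).

(2) Let $W$ be as in Example \ref{standard} and put
\[
V^1_n:=W_n,\qquad V^2_n:=W_{n-1},\qquad V^3_n:=W_{n-2}.
\]
Take identity maps for $S$ and $T$, and the operators of $W$ for $X,Y,P,Q$. Then \eqref{relations} holds, so we obtain a minimal complex $C$ of projective $A$-modules. All its terms are non-zero.

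Let $L$ be the complex of free left $E$-modules with $L^n=W_n\otimes E$ and differential $w\otimes c\mapsto Xw\otimes ca+Yw\otimes cb$. As a complex of vector spaces it is the sum of the Koszul complexes of $W$. By Lemma \ref{onedegree} (1), and since $W_{-1}=0$, its cohomology lies in degrees $0$ and $-2$.

The complex $\Hom_A(C,A)$ is filtered by the subcomplexes $\bigoplus_{i\geq j}V^i\otimes Ae_i$, and the filtration splits in each degree. The $j$-th factor is $Ae_j\otimes_EL$, with degrees raised by $j-1$. Since $Ae_j$ is a free right $E$-module, $\Hom_A(C,A)$ is exact in all degrees $n$ with $|n|\geq3$. The dual filtration of $C$ has factors $\Hom_E(L,e_jA)$ with the same shifts. The left $E$-module $e_jA$ is free and therefore injective. So $C$ is also exact for $|n|\geq3$.

Finally, $\varphi^1_n$, $\varphi^2_n$ and $\varphi^3_n$ are bijective for all $n$, the last one by Example \ref{standard}. By Lemma \ref{onedegree} (2), $\varphi^4_n$ is bijective for $n\neq-1$. Lemma \ref{tests} and \eqref{dual} now show that $\Hom_\Lambda(C,\Lambda)$ is exact for $|n|\geq3$. The claim follows from Lemma \ref{criteria} (2).
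\end{proof}

\begin{remark}
The semi-Gorenstein-projective $\Lambda$-module obtained in the proof is $\coker(C_3\to C_2)$. For $n\geq2$ we have
\[
C_n\cong(e_1\Lambda)^{n+1}\oplus(e_2\Lambda)^n\oplus(e_3\Lambda)^{n-1},
\]
so its Betti numbers grow linearly. In characteristic zero the identity map is a dilation. The summand $N_3$ can then be omitted, which gives an algebra of dimension $37$.
\end{remark}

\section{A local CM-free algebra}
In section 4 the three vertices of $A$ served to turn operators of degree one into operators of degree $0$ and $-1$. Over a local algebra we achieve this by taking syzygies of bimodules. The one-point extension is replaced by a trivial extension, for which we use the next lemma. Its divisibility argument is familiar from algebras with radical square zero, compare \cite{Che2}.

\begin{lemma}\label{trivext}
Let $R$ be a local algebra and $U$ an $R$-bimodule that is free of rank $\rho\geq2$ as a left module. Let $\Gamma=R\ltimes U$, let $C'$ be a complex of free $\Gamma$-modules and put $C:=C'\otimes_\Gamma R$.
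\begin{enumerate}
\item $C'$ is acyclic if and only if $C$ is acyclic.
\item There is an exact sequence of complexes
\[
0\to\Hom_R(C,U)\to\Hom_\Gamma(C',\Gamma)\to\Hom_R(C,R)\to0.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Applying $\Hom_\Gamma(C',-)$ to $0\to U\to\Gamma\to R\to0$ gives (2). Applying $C'\otimes_\Gamma-$ gives an exact sequence $0\to C\otimes_RU\to C'\to C\to0$, and $C\otimes_RU\cong C^\rho$ as complexes of vector spaces. So $C'$ is acyclic if $C$ is. If $C'$ is acyclic, then $\dim H_n(C)=\rho\dim H_{n-1}(C)$ for all $n\in\ZZ$. Hence $\dim H_n(C)$ is divisible by every power of $\rho$ and must be zero.
\end{proof}

\subsection{A complex of bimodules}
Let $\BB$ be the complex of $E$-bimodules
\[
E\oplus E(r,1)\xrightarrow{\ (z,\,0)\ }B
\]
in cohomological degrees $0$ and $1$. Let $C$ be a complex of free $E$-modules. A chain map $g\colon C\to C\otimes_E\BB$ amounts to two chain maps
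\[
\tau\colon C\to C,\qquad \gamma\colon C\to C\otimes_EE(r,1)
\]
and homomorphisms $h\colon C_n\to C_{n+1}\otimes_EB$ with
\begin{equation}\label{homotopy}
(d\otimes1)h+hd=\tau\otimes z.
\end{equation}
Here $h$ is the third component of $g$, multiplied by $(-1)^{n+1}$ on $C_n$.

Assume that $C$ is minimal, and put $V_n:=\Hom_E(C_n,K)$. Write $d$, $\tau$, $\gamma$ and $h$ as matrices with respect to bases of the $C_n$. By transposing coefficient matrices we obtain the following operators on $V$:
\begin{itemize}
\item $X$ and $Y$ of degree $1$, from the coefficients of $a$ and $b$ in $d$;
\item $T$ and $\sigma$ of degree $0$, from $\tau$ and $\gamma$ modulo the radical;
\item $P$ and $Q$ of degree $-1$, from the coefficients of $p$ and $q$ in $h$.
\end{itemize}
The equation $d^2=0$ gives $XY=YX$. Now compare coefficients modulo the square of the radical, using that $d$ has entries in the radical. Since $\tau$ and $\gamma$ are chain maps, we get
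\begin{equation}\label{localone}
TX=XT,\qquad TY=YT,\qquad\sigma X=rX\sigma,\qquad\sigma Y=Y\sigma.
\end{equation}
By \eqref{pq}, the coefficients of $ap,bp,aq,bq$ in \eqref{homotopy} give
\begin{equation}\label{localtwo}
PX-rXP=T,\quad PY=YP,\quad QX=XQ,\quad QY-rYQ=T.
\end{equation}
As before, we put $\Theta_n(u,v):=(Xu+Yv,\,Pv-rQu)$ for $u,v\in V_n$.

\begin{lemma}\label{pairs}
Consider pairs $(C,g)$, where $C$ is a minimal acyclic complex of free $E$-modules and $g\colon C\to C\otimes_E\BB$ is a chain map.
\begin{enumerate}
\item If $T$, $\sigma$ and all $\Theta_n$ are bijective, then $C=0$.
\item There is a pair with $C_n\neq0$ for all $n$ such that $T$ and $\sigma$ are bijective and $\Theta_n$ is bijective for $n\notin\{-1,0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{localone} and \eqref{localtwo}, the operators $X,Y,T^{-1}P,T^{-1}Q$ make $V$ a graded connection with dilation $\sigma$. Its test maps are $(1\oplus T^{-1})\Theta_n$. So $V=0$ by Proposition \ref{vanishing}.

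(2) The Koszul complex $\cO\otimes E$ is a minimal injective resolution of $K$, on either side, and its $E$-dual is a minimal projective resolution of $K$. Splice them to a minimal acyclic complex $C$ with $\coker(C_1\to C_0)=K$. The differential $C_0\to C_{-1}$ is multiplication by $ab$, so $X$ and $Y$ vanish on $V_{-1}$. As $\cO$-modules, $V_{\geq0}=W^+$ and $V_{<0}=W^-$, where $V_n=W_{n-1}$ for $n<0$.

Homotopy classes of chain maps between acyclic complexes of free $E$-modules correspond to stable homomorphisms between their cokernels in degree zero. The chain map $C\to C\otimes_EB$, $c\mapsto c\otimes z$, induces the zero map $K\to K\otimes_EB$. So there is a homotopy $h$ satisfying \eqref{homotopy} with $\tau=1$. The isomorphism $K\cong K\otimes_EE(r,1)$ lifts to a homotopy equivalence $\gamma$, which is an isomorphism because both complexes are minimal. Thus $T=1$ and $\sigma$ is bijective.

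The subspace $V_{<0}=W^-$ is invariant under $X,Y,P,Q$, and the quotient is $W^+$. We claim that on both spaces $P$ and $Q$ agree with the operators of Example \ref{standard}. By \eqref{localtwo}, each difference has degree $-1$ and commutes with $X$ and $Y$ up to non-zero scalars. On $W^+=\cO$ such a map kills the generator $1$ and is therefore zero. On $W^-$ the same argument applies to the transposed map on $\cO$. This proves the claim. For $n\geq1$ the map $\Theta_n$ only involves $V_{\geq0}$, and for $n\leq-2$ it only involves $V_{<0}$. In both cases it is bijective by Lemma \ref{onedegree} (2).
\end{proof}

\subsection{Construction of the algebra}
Let $\cD$ be the quotient of the bounded derived category of $E$ by the perfect complexes. Since $E$ is selfinjective, the natural functor from the stable module category to $\cD$ is a triangle equivalence \cite[Theorem 2.1]{Ric}. Thus every object of $\cD$ is isomorphic to a module, every morphism between modules comes from a homomorphism, and $\Hom_\cD(M,M'[1])=\Ext^1_E(M,M')$ for modules $M,M'$.

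Let $C$ be an acyclic complex of free $E$-modules. For a bounded complex $M$ put $H^n(C,M):=H^n\Hom_E(C,M)$. This vanishes if $M$ is acyclic or consists of projective modules, so $H^n(C,-)$ is a functor on $\cD$. For a module $M$, a chain map $g\colon C\to C\otimes_E\BB$ induces maps
\[
g^\sharp\colon H^n(C,M)\to H^n(C,M\otimes_E\BB),\qquad\psi\mapsto(\psi\otimes1)g.
\]
The complex $K\otimes_E\BB=K\oplus K\oplus K[-1]\oplus K[-1]$ has zero differential. If $C$ is minimal and $M=K$, the four components of $g^\sharp$ are $T,\sigma,P,Q$. This holds up to signs depending on $n$, with the same sign for $P$ and $Q$.

Choose a quasi-isomorphism $\Pi\to\BB$, where $\Pi$ is a complex of finitely generated projective bimodules with $\Pi^i=0$ for $i>1$. Put $F:=\coker(\Pi^{-2}\to\Pi^{-1})$, and let $\BB'$ be the complex $F\to\Pi^0\to\Pi^1$. We obtain chain maps
\begin{equation}\label{zigzag}
\BB\longleftarrow\BB'\longrightarrow F[1].
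\end{equation}

\begin{lemma}\label{replace}
The bimodule $F$ has the following properties.
\begin{enumerate}
\item $F$ is free of rank at least two as a left and as a right $E$-module.
\item For every module $M$, the functor $M\otimes_E-$ turns both maps in \eqref{zigzag} into isomorphisms in $\cD$.
\item For every acyclic complex $C$ of free modules, the functor $C\otimes_E-$ turns them into homotopy equivalences.
\end{enumerate}
\end{lemma}
\begin{proof}
The cone of the first map is a bounded exact complex with leftmost term $F$, and all its other terms are projective on either side. Hence it splits on either side. This shows that $F$ is free on either side, and it proves (2) for the first map. After applying $C\otimes_E-$, the cone has a finite filtration that splits in each degree and whose factors are cones of identity maps. So it is contractible, which proves (3) for the first map.

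The second map is split surjective in each degree, with kernel $\Pi^0\to\Pi^1$. Now $M\otimes_E(E\otimes E)=M\otimes E$ is projective, and $C\otimes_E(E\otimes E)=C\otimes E$ is contractible. This proves (2) and (3) for the second map.

By (2), the module $K\otimes_EF$ is decomposable in $\cD$. Its dimension, which is the rank of $F$, is therefore at least two.
\end{proof}

Let $R:=E\ltimes F$, a local algebra. Let $\widetilde C$ be a complex of free $R$-modules and $C:=\widetilde C\otimes_RE$. After choosing bases we have $\widetilde C_n=C_n\oplus(C_n\otimes_EF)$. The differential sends $c\in C_n$ to $dc+(-1)^nf(c)$ for some homomorphism $f\colon C_n\to C_{n-1}\otimes_EF$. Its square is zero exactly when $f$ is a chain map $C\to C\otimes_E(F[1])$. Conversely, every such pair $(C,f)$ defines a complex $\widetilde C$, and $\widetilde C$ is minimal if and only if $C$ is.

If $C$ is acyclic, then by Lemma \ref{replace} (3) the homotopy classes of such maps $f$ correspond bijectively to those of chain maps $g\colon C\to C\otimes_E\BB$. We then say that $\widetilde C$ \emph{belongs to} $(C,g)$. In this case $\widetilde C$ is totally acyclic by Lemma \ref{trivext}, because $E$ and $F$ are injective right $E$-modules.

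\begin{lemma}\label{realise}
Let $M$ be an $E$-module, and let $u\colon M\to U$ and $v\colon M\otimes_E\BB\to U'$ be morphisms in $\cD$. There is an $R$-module $N(u,v)$ with the following property. Whenever $\widetilde C$ belongs to $(C,g)$, there is a long exact sequence
\begin{multline*}
\cdots\to H^n\Hom_R(\widetilde C,N(u,v))\to H^n(C,M)\xrightarrow{\ \delta\ }H^n(C,U)\oplus H^n(C,U')\\
\to H^{n+1}\Hom_R(\widetilde C,N(u,v))\to\cdots
\end{multline*}
in which the components of $\delta$ are $\pm u_*$ and $\pm v_*g^\sharp$.
\end{lemma}
\begin{proof}
Choose modules $U_0$ and $U_0'$ with $U\cong U_0[1]$ and $U'\cong U_0'[1]$ in $\cD$. Represent $u$ by an exact sequence
\[
0\to U_0\to M'\xrightarrow{\ \pi\ }M\to0.
\]
By Lemma \ref{replace} (2), $v$ corresponds to a morphism $(M\otimes_EF)[1]\to U_0'[1]$. Represent it by a homomorphism $v_0\colon M\otimes_EF\to U_0'$. Let $N(u,v)$ be the $E$-module $M'\oplus U_0'$, on which $\xi\in F$ acts by
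\[
(m,w)\,\xi:=(0,\,v_0(\pi(m)\otimes\xi)).
\]
This is an $R$-module. It fits into an exact sequence $0\to U_0\oplus U_0'\to N(u,v)\to M\to0$ whose outer terms are annihilated by $F$. Applying $\Hom_R(\widetilde C,-)$ gives the long exact sequence.

To compute $\delta$, lift a cocycle $\psi\colon C_n\to M$ to $\psi'\colon C_n\to M'$, and extend $\psi'$ to an $R$-linear map on $\widetilde C_n$. Its composite with the differential of $\widetilde C$ restricts on $C_{n+1}$ to
\[
\bigl(\psi'd,\ \pm v_0(\psi\otimes1)f\bigr)\colon C_{n+1}\to U_0\oplus U_0'.
\]
The first component represents $\pm u_*(\psi)$. The second represents $\pm v_*g^\sharp(\psi)$, because $\psi\otimes1$ commutes with the maps induced by \eqref{zigzag}.
\end{proof}

We apply the lemma three times.
\begin{enumerate}
\item Take $M=K$ and $U=0$, and let $v$ be the projection of $K\otimes_E\BB$ onto its first summand.
\item Do the same with the second summand.
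\item Take $M=K^2$. Let $u\colon K^2\to K[1]$ be the class of the module with basis $m_1,m_2,m_3$ whose non-zero products with $a$ and $b$ are $m_1a=m_2b=m_3$. Let $v\colon(K\otimes_E\BB)^2\to K[-1]$ be the $p$-coordinate of the second copy minus $r$ times the $q$-coordinate of the first copy.
\end{enumerate}
For minimal $C$ the maps $\delta$ are $T$, $\sigma$ and $\Theta_n$, respectively, up to a sign on each of the two components of $\delta$. These signs do not affect bijectivity. Let $N'$ be the direct sum of the three modules, and put
\[
\Gamma:=R\ltimes(R\otimes N').
\]
Here $R$ acts on $R\otimes N'$ from the left through the first factor and from the right through the second. So this bimodule is free of rank $\dim N'\geq2$ as a left module, and it is a sum of copies of $N'$ as a right module. The algebra $\Gamma$ is local.

\begin{theorem}\label{local}
The algebra $\Gamma$ has the following properties.
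\begin{enumerate}
\item $\Gamma$ is CM-free.
\item $\Gamma$ and $\Gamma^{op}$ have non-projective semi-Gorenstein-projective modules.
\end{enumerate}
In particular, $\Gamma$ is neither left nor right weakly Gorenstein.
\end{theorem}
\begin{proof}
(1) Let $C'$ be a minimal totally acyclic complex over $\Gamma$. Put $\widetilde C:=C'\otimes_\Gamma R$ and $C:=\widetilde C\otimes_RE$. Both are minimal, and both are acyclic by Lemma \ref{trivext} (1). So $\widetilde C$ belongs to a pair $(C,g)$ and is totally acyclic. By Lemma \ref{trivext} (2), the complex $\Hom_R(\widetilde C,N')$ is acyclic. Lemma \ref{realise} now shows that $T$, $\sigma$ and all $\Theta_n$ are bijective. Hence $C=0$ by Lemma \ref{pairs} (1), and so $C'=0$. By Lemma \ref{criteria} (1), $\Gamma$ is CM-free.

(2) Let $\widetilde C$ belong to the pair from Lemma \ref{pairs} (2). It is minimal and totally acyclic, and all its terms are non-zero. By Lemma \ref{realise}, $\Hom_R(\widetilde C,N')$ is exact in degrees $|n|\geq2$. Since $\Gamma$ is free as a left $R$-module, the minimal complex $C':=\widetilde C\otimes_R\Gamma$ is acyclic. Moreover
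\[
\Hom_\Gamma(C',\Gamma)\cong\Hom_R(\widetilde C,R)\oplus\Hom_R(\widetilde C,N')^{\dim R}
\]
is exact in degrees $|n|\geq2$. The claim follows from Lemma \ref{criteria} (2).
\end{proof}

\section{Open Questions}
Theorems \ref{main} and \ref{local} settle the questions of Ringel and Zhang as they were posed. Our method does not decide the following special cases.
\begin{enumerate}
\item Is every commutative CM-free algebra weakly Gorenstein? In section 5 we use that free bimodules act as zero on the stable module category. This has no analogue for bimodules whose left and right actions agree.
\item Is every CM-free algebra over a finite field left weakly Gorenstein? Over such a field, every choice of $r\neq0$ gives $[i]=0$ for some $i>0$, and the arguments of section 3.2 break down.
\item Is every CM-free algebra with radical cube zero left weakly Gorenstein? The algebra $\Lambda$ shows that the answer is negative for Loewy length four.
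\end{enumerate}

\begin{thebibliography}{KMOT}
\bibitem[AB]{AB} M. Auslander, M. Bridger, \emph{Stable module theory}, Mem. Amer. Math. Soc. 94 (1969).
\bibitem[Bel]{Bel} A. Beligiannis, \emph{On algebras of finite Cohen-Macaulay type}, Adv. Math. 226 (2011), 1973--2019.
\bibitem[BGG]{BGG} I. N. Bernstein, I. M. Gelfand, S. I. Gelfand, \emph{Algebraic bundles over $\mathbb{P}^n$ and problems of linear algebra}, Funct. Anal. Appl. 12 (1978), 212--214.
\bibitem[Che]{Che} X.-W. Chen, \emph{Gorenstein homological algebra of Artin algebras}, arXiv:1712.04587.
\bibitem[Che2]{Che2} X.-W. Chen, \emph{Algebras with radical square zero are either self-injective or CM-free}, Proc. Amer. Math. Soc. 140 (2012), 93--98.
\bibitem[JS]{JS} D. A. Jorgensen, L. M. \c{S}ega, \emph{Independence of the total reflexivity conditions for modules}, Algebr. Represent. Theory 9 (2006), 217--226.
\bibitem[KMOT]{KMOT} K. Kimura, Y. Mifune, Y. Otake, R. Takahashi, \emph{On strongly G-regular rings}, arXiv:2608.08228.
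\bibitem[Li]{Li} W. Li, \emph{Virtually Gorenstein Artin algebras are weakly Gorenstein}, arXiv:2608.10049.
\bibitem[LS]{LS} S. Liu, R. Schulz, \emph{The existence of bounded infinite $D\mathrm{Tr}$-orbits}, Proc. Amer. Math. Soc. 122 (1994), 1003--1005.
\bibitem[Mar]{Mar} R. Marczinzik, \emph{Gendo-symmetric algebras, dominant dimensions and Gorenstein homological algebra}, arXiv preprint, first version August 2016.
\bibitem[OAI]{OAI} OpenAI, \emph{An explicit counterexample to the Auslander-Reiten conjecture}, preprint, September 2026.
\bibitem[Ric]{Ric} J. Rickard, \emph{Derived categories and stable equivalence}, J. Pure Appl. Algebra 61 (1989), 303--317.
\bibitem[RZ]{RZ} C. M. Ringel, P. Zhang, \emph{Gorenstein-projective and semi-Gorenstein-projective modules}, Algebra Number Theory 14 (2020), 1--36.
\bibitem[Yos]{Yos} Y. Yoshino, \emph{A functorial approach to modules of G-dimension zero}, Illinois J. Math. 49 (2005), 345--367.
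\end{thebibliography}

\end{document}
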